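\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\DR}{\mathsf{R}}
\newcommand{\DL}{\mathsf{L}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The Kazhdan--Lusztig basis of extra-large groups]{The Kazhdan--Lusztig basis of extra-large Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every extra-large Coxeter system ($m(s,r)>3$) we prove a product formula for the whole Kazhdan--Lusztig basis, that is, for the characters of all indecomposable Soergel bimodules in characteristic zero. The factors lie in a fixed finite dimensional subspace of the Hecke algebra and are determined by an explicit truncation rule. For universal Coxeter groups the formula reduces to Dyer's. We deduce that the Kazhdan--Lusztig polynomials of any fixed extra-large group can be computed in polynomial time.
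\end{abstract}

\maketitle

\section{Introduction}

Soergel bimodules are easy to define, but the indecomposable ones are hard to describe. In characteristic zero their characters form the Kazhdan--Lusztig basis $\{C_w\}$ \cite{EW}. The recursion defining $C_w$ runs over a Bruhat interval, which can have exponential size in $l(w)$, and so does the general algorithm of \cite{dC}. It has been replaced by a usable formula for very few infinite groups.

Libedinsky \cite{Li} proposed the extra-large groups as a class in which all the indecomposable bimodules $B_w$ might be found. Using dihedral projectors he constructed bimodules $E_w\supseteq D_w\supseteq B_w$, and hence two bases approximating the Kazhdan--Lusztig basis. He observed that $D_w\neq B_w$ in general.

Exact descriptions are known for dihedral groups \cite{El}, for universal Coxeter groups \cite{Dy, EL} and in type $\widetilde A_2$ \cite{LP}. Most of the basis is known in type $\widetilde B_2$ \cite{BBP}. For other hyperbolic groups the work has concentrated on cells. Belolipetsky \cite{Be} treated right-angled polygon groups. Xie \cite{Xie}, building on \cite{Xi}, determined the cells whenever all $m(s,r)\geq 3$, by means of a factorization of $C_w$ that holds modulo lower cells.

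In this paper we determine $C_w$ exactly, for all elements of all extra-large groups. These include the cocompact triangle groups $(p,q,r)$ with $p,q,r\geq4$.

Here is the result. An element $w$ is in a unique way a string of \emph{syllables}. Each syllable is a simple reflection or the longest element of a finite dihedral subgroup, and two consecutive longest elements may share a letter. Let $I_1,\ldots,I_n$ be the supports of the syllables and let $w[i,j]$ be the segment of $w$ going from the $i$-th to the $j$-th. If $W_K$ is finite, let $C_K$ be the basis element attached to its longest element, and write $C_K^2=\pi_KC_K$. We prove that
\begin{equation}\label{intro}
C_w=\sum_{1=i_0<i_1<\cdots<i_k=n}\frac{\kappa_{i_0i_1}\,\kappa_{i_1i_2}\cdots\kappa_{i_{k-1}i_k}}{\pi_{I_{i_1}}\cdots\pi_{I_{i_{k-1}}}},
\qquad \kappa_{ij}\in\sum_K\mathbb{Q}(v)\,C_{I_i}C_KC_{I_j},
\end{equation}
where $\kappa_{ij}$ depends only on $w[i,j]$.

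An expansion of this shape exists for formal reasons. The theorem is the second assertion: however long the segment is, $\kappa_{ij}$ stays in a fixed finite dimensional space. Each $\kappa_{ij}$ is therefore found from the shorter ones by truncating a bounded number of Laurent polynomials. After these $O(n^2)$ truncations, all the remaining degree conditions on $C_w$ hold automatically. Combining this with the hyperbolicity of $W$, we obtain a polynomial time algorithm for all its Kazhdan--Lusztig polynomials. As far as we know, neither statement was available for any of the above triangle groups.

Our results concern characters in characteristic zero. We do not give closed formulas for the idempotents, and we do not treat the $p$-canonical basis.

The $\kappa_{ij}$ are Boolean cumulants in the sense of \cite{SW}, taken in the Schur algebroid of \cite{Wi}. Thus (\ref{intro}) says that $C_w$ is the Green function of a walk on $W$ with bounded steps. This point of view is borrowed from random walks on free products \cite{Wo}, where Green functions factorize at cut points. In general our groups have no cut points. We use instead a discrete Green identity, which expresses a putative long term of a cumulant as a flux through the boundary of a cone in $W$. We then compute this flux modulo $v$.

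The paper is organized as follows. Section 2 recalls what we need about the Kazhdan--Lusztig basis. In Section 3 we define syllables and state the product formula. In Section 4 we reduce it to a statement about the inverse of a matrix, which is proved in Section 5. Section 6 contains the algorithm and some examples.

\section{The Kazhdan--Lusztig basis}

\subsection{The Hecke algebra}
Let $(W,\mathcal S)$ be a Coxeter system with $\mathcal S$ finite and identity element $e$.

\begin{notation}
We denote by $\DL(y)$ and $\DR(y)$ the left and right descent sets of $y$. We write $x\cdot y$, and call the product \emph{reduced}, if $l(xy)=l(x)+l(y)$. In that case $x$ is a \emph{prefix} of $xy$, written $x\preceq xy$. An element is \emph{rigid} if it has only one reduced expression.

A subset $K\subseteq\mathcal S$, possibly empty, is \emph{spherical} if $W_K$ is finite. Its longest element is $w_K$. A coset $\Pi=yW_K$ with $K$ spherical is a \emph{face of type $K$}. Its shortest and longest elements are $\min\Pi$ and $\max\Pi$. The \emph{right $K$-height} of $y$ is $l(y)-l(\min yW_K)$, and the left $K$-height is defined symmetrically.
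\end{notation}

The Hecke algebra $\HH$ is taken over $\mathbb{Q}(v)$. Its standard basis $\{H_y\}$ satisfies
\begin{equation}\label{hecke}
H_yH_s=\begin{cases}H_{ys}&\text{if }ys>y,\\ H_{ys}+(v^{-1}-v)H_y&\text{if }ys<y.\end{cases}
\end{equation}
For $F\in\HH$ we denote by $F(y)$ the coefficient of $H_y$ in $F$. The symbol $\equiv$ means congruence of Laurent polynomials modulo $v\mathbb{Z}[v]$.

The element $C_w$, called $C'_w$ in \cite{KL, Li}, is the unique bar-invariant element whose coefficients $h_{y,w}=C_w(y)$ satisfy $h_{y,w}\equiv\delta_{y,w}$. Let $\mu(y,w)$ be the coefficient of $v$ in $h_{y,w}$. For $K$ spherical put
$$C_K=C_{w_K}=\sum_{u\in W_K}v^{l(w_K)-l(u)}H_u,\qquad \pi_K=\sum_{u\in W_K}v^{l(w_K)-2l(u)}.$$
We will use the following standard facts and their mirror images (see \cite{KL, Wi}).
\begin{itemize}
\item[(K1)] If $a\in\mathcal S$ and $ua>u$, then $C_uC_a=C_{ua}+\sum_{za<z}\mu(z,u)C_z$.
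\item[(K2)] If $\mu(z,u)\neq0$, then either $\DR(u)\subseteq\DR(z)$ or $u=z\cdot d$ with $d\in\mathcal S$.
\item[(K3)] The $C_z$ with $K\subseteq\DR(z)$ form a basis of $\HH C_K$, and this also holds over $\mathbb{Z}[v,v^{-1}]$. If $F\in\HH C_K$, $K\subseteq\DR(y)$ and $u\in W_K$, then $F(yu)=v^{l(u)}F(y)$.
\end{itemize}

\subsection{Soergel bimodules}
Let $R$ be the ring of polynomial functions on Soergel's real reflection faithful representation of $W$. The split Grothendieck ring of Soergel bimodules is the $\mathbb{Z}[v,v^{-1}]$-form of $\HH$ \cite{So}. By \cite{EW}, the class of the indecomposable bimodule $B_w$ is $C_w$. Soergel's Hom formula then says that $\mathrm{Hom}(B_x,B_w)$ is a free $R$-module of graded rank $\sum_yh_{y,x}h_{y,w}$.

\section{Syllables and the product formula}

For the rest of the paper $W$ is extra-large. A spherical set, and in particular a descent set, then has at most two elements. A \emph{pair} is a spherical set $K$ with two elements, and we put $m(K)=l(w_K)\geq4$.

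Faces whose type has $0$, $1$ or $2$ elements are called \emph{vertices}, \emph{edges} and \emph{polygons}. The \emph{side vertices} of a polygon are its elements other than its minimum and its maximum.

\subsection{Two lemmas on descents}
Statements of the following kind are well known (compare \cite{Li, Xi}). We prove the versions we need.

\begin{lemma}\label{height}
Let $K$ be a pair.
\begin{enumerate}
\item If $y$ has right $K$-height at least $2$, then $\DR(y)\subseteq K$.
\item If $x=\min xW_K$, then $\DR(xs)$ is a pair for at most one $s\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a shortest counterexample to (1), over all pairs $K$. Write $K=\{s,t\}$ so that $y$ has a reduced expression ending in $st$, and let $r\in\DR(y)\setminus K$. Then $\{r,t\}$ is a pair. The element $yt$ has right $\{r,t\}$-height at least $3$ and has $s$ as a descent, so it is a shorter counterexample.

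For (2), suppose $\DR(xs)=\{r,s\}$. By (1) we have $\DR(x)=\{r\}$ and $\DR(xr)=\{s\}$, so $x$ determines $s$.
\end{proof}

\begin{lemma}\label{wall}
Let $x\cdot y$ be reduced, with $y\neq e$, and let $c\in\DR(xy)\setminus\DR(y)$. Then $y$ is rigid, and it is a reduced product $u_1\cdots u_k$ with the following properties.
\begin{enumerate}
\item The set $K_i=\DR(xu_1\cdots u_i)$ is a pair and $u_i\in W_{K_i}$.
\item We have $K_1\cap\DR(x)\neq\emptyset$ and $0<l(u_1)<m(K_1)$. For $i\geq2$ we have $l(u_i)=m(K_i)-1$.
\item The pairs $K_i$ and $K_{i+1}$ share exactly one letter. It is neither the last letter of $u_i$ nor the first letter of $u_{i+1}$.
\item If $l(u_1)=m(K_1)-1$, then $ycy^{-1}\in K_1\cap\DR(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\emptyset\neq\DR(y)\subsetneq\DR(xy)$, the set $K=\DR(xy)$ is a pair. Write $y=y'\cdot u$ with $y'=\min yW_K$. Then $0<l(u)<m(K)$, and $xy'$ has right $K$-height $m(K)-l(u)>0$. If this height is $1$, then $c'u=w_K=uc$, where $c'$ is the element of $K\cap\DR(xy')$. This proves (1)--(4) when $y'=e$.

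If $y'\neq e$, then $y'$, and hence $xy'$, has a descent outside $K$. By Lemma \ref{height} the height is $1$. Thus $c'\in\DR(xy')\setminus\DR(y')$ and $ycy^{-1}=y'c'y'^{-1}$, and (1)--(4) follow by induction applied to $(y',c')$.

By (3), no alternating subword of length three crosses a junction between two factors. So no braid move applies to our expression, and $y$ is rigid.
\end{proof}

\subsection{Syllables}
Let $[w]$ be the set of prefixes of $w$. The next lemma recasts the analysis of cores in \cite{Li}.

\begin{lemma}\label{hull}
Let $w\neq e$. The maximal faces contained in $[w]$ are edges and polygons. They can be numbered $P_1,\ldots,P_n$ in such a way that $\min P_1=e$, $\max P_n=w$, non-consecutive faces are disjoint, and for each $i<n$ one of the following holds:
\begin{itemize}
\item $P_i\cap P_{i+1}$ is the single element $\max P_i=\min P_{i+1}$;
\item $P_i$ and $P_{i+1}$ are polygons, and $P_i\cap P_{i+1}$ is an edge going up from $\min P_{i+1}$ to $\max P_i$.
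\end{itemize}
\end{lemma}

\begin{proof}
Put $I=\DR(w)$, $P=wW_I$ and $x=\min P$. If $I$ is a pair and $\DR(xs)$ is a pair for some $s\in I$, put $w'=xs$. Otherwise put $w'=x$.

By Lemma \ref{height}, every element of $P\setminus[w']$ has all its descents in $I$. Hence $[w]=[w']\cup P$, and a face of $[w]$ that is not contained in $[w']$ is contained in $P$. We conclude by induction. Indeed $P\cap[w']=\{x,w'\}$, and these elements lie only in the last maximal face of $[w']$.
\end{proof}

\begin{definition}
The $P_i$ are the \emph{syllables} of $w$. We denote by $I_i$ the type of $P_i$, and we put $\pi_i=\pi_{I_i}$ and $w[i,j]=(\min P_i)^{-1}\max P_j$ for $i\leq j$. For $i<j$ we define $\kappa_{ij}\in C_{I_i}\HH\cap\HH C_{I_j}$, by induction on $j-i$, through the equation
\begin{equation}\label{product}
C_{w[i,j]}=\sum_{i=i_0<\cdots<i_k=j}(\pi_{i_1}\cdots\pi_{i_{k-1}})^{-1}\,\kappa_{i_0i_1}\cdots\kappa_{i_{k-1}i_k}.
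\end{equation}
\end{definition}

The syllables of $w[i,j]$ are translates of $P_i,\ldots,P_j$, so $\kappa_{ij}$ depends only on $w[i,j]$. It is bar-invariant, and by (K3) its coefficients lie in $\mathbb{Z}[v,v^{-1}]$.

\subsection{The main theorem}
Let $M$ be the largest value of $l(w_K)$ for $K$ spherical. We say that $y\in W$ is \emph{short} if $l(y)\leq3M$.

\begin{theorem}\label{main}
For every $w\in W$ and all $i<j$, the element $\kappa_{ij}$ is a linear combination of the elements $C_{I_i}C_KC_{I_j}$ with $K$ spherical. In particular, it is a linear combination of the $C_y$ with $y$ short.
\end{theorem}

The proof occupies Sections 4 and 5. The theorem turns (\ref{product}) into a formula for the Kazhdan--Lusztig basis, because it allows us to find $\kappa_{ij}$ without knowing the left-hand side.

\begin{corollary}[Truncation rule]\label{rule}
Let $F_{ij}$ be the sum of the terms of (\ref{product}) with $k\geq2$. Then $\kappa_{ij}=\sum_{y\text{ short}}\gamma_yC_y$. Here, by descending induction on $l(y)$, the coefficient $\gamma_y$ is the unique Laurent polynomial that is invariant under $v\mapsto v^{-1}$ and satisfies
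$$\gamma_y\equiv\delta_{y,w[i,j]}-F_{ij}(y)-\sum_{z\text{ short},\ z>y}\gamma_zh_{y,z}.$$
\end{corollary}

\begin{proof}
Take the coefficient of $H_y$ in $C_{w[i,j]}=F_{ij}+\kappa_{ij}$.
\end{proof}

For bimodules, the theorem says that a failure of factorization is always detected by a summand from a finite list.

\begin{corollary}
Suppose that $B_{w[1,k]}\otimes_RB_{w[k,n]}$ is not a direct sum of shifts of $B_w$. Then there exist $i<k<j$ and a short $z\neq w[i,j]$ such that a shift of $B_z$ is a direct summand of $B_{w[i,k]}\otimes_RB_{w[k,j]}$.
\end{corollary}

\begin{proof}
By (\ref{product}) we have $\kappa_{ij}\neq0$ for some $i<k<j$. If $j-i$ is minimal, then $C_{w[i,k]}C_{w[k,j]}=\pi_k(C_{w[i,j]}-\kappa_{ij})$. The coefficient of $C_{w[i,j]}$ on the left is $\pi_k$, so any $C_z$ occurring in $\kappa_{ij}$ gives the required summand.
\end{proof}

\section{The matrix $\BB$}

In this section and the next we fix $w$. We enlarge the list of its syllables to an ordered set of \emph{nodes}, for which the cumulants are even simpler.

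\subsection{Nodes}

\begin{definition}
A \emph{vertex node} is an element of $[w]$ that is not a side vertex of any polygon of $[w]$. An \emph{edge node} is an edge of $[w]$ that contains a vertex node or lies in two polygons of $[w]$. Every polygon of $[w]$ is a node as well.

An edge node contained in a polygon $P$ of $[w]$ \emph{enters} $P$ if it contains $\min P$, and it \emph{leaves} $P$ if it contains $\max P$.
\end{definition}

We need one more kind of node. Its only purpose is to absorb a term that appears at the end of Section 5. For a pair $\{r,t\}$ put
$$\rho=\underbrace{trt\cdots}_{m(r,t)-2},\qquad \rho'=\underbrace{\cdots rtr}_{m(r,t)-2}.$$

\begin{definition}
Consider a vertex node $p$ and polygons $Q,P$ of $[w]$, of types $\{r,s\}$ and $\{s,t\}$, such that $\{r,t\}$ is a pair and
$$p=(\max Q)\cdot\rho\cdot d,\qquad \min P=p\cdot\rho'\qquad\text{for some }d\in\mathcal S\setminus\{r,t\}.$$
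For each such triple we add a formal node $q$ of type $\{s\}$, called a \emph{bridge}. We say that $q$ leaves $Q$ and enters $P$, and we put $\max q=\max Q$ and $\min q=\min P$.
\end{definition}

We order the nodes by the transitive closure of two rules. An edge node comes after its minimum and before its maximum, whenever these are vertex nodes. A node comes after the polygon it leaves and before the polygon it enters. By Lemma \ref{hull}, two distinct nodes other than bridges are comparable unless they enter the same polygon or leave the same polygon.

Let $I_q$ be the type of the node $q$ and put $\pi_q=\pi_{I_q}$. Define $w(q,q)=w_{I_q}$, and $w(q,q')=(\min q)^{-1}\max q'$ for $q<q'$. The left descent set of $w(q,q')$ contains $I_q$ and its right descent set contains $I_{q'}$. The whole construction is symmetric under reversal of $w$, so every statement below has a mirror image.

\subsection{The inverse of $\BB$}
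Consider matrices $X$ indexed by the nodes, with $X_{qq'}\in C_{I_q}\HH\cap\HH C_{I_{q'}}$ and $X_{qq'}=0$ unless $q\leq q'$. They form an algebra for the product
$$(XY)_{qq''}=\sum_{q'}\pi_{q'}^{-1}X_{qq'}Y_{q'q''}.$$
The unit is $\one=\sum_K\one_K$, where $\one_K$ is the diagonal matrix with entry $C_K$ at the nodes of type $K$. We define the unitriangular matrix $\BB$ by $\BB_{qq'}=C_{w(q,q')}$ for $q\leq q'$.

Put $\bA^\emptyset=\one_\emptyset$. For $a\in\mathcal S$, let $\bA^{\{a\}}$ have the same diagonal as $\one_{\{a\}}$. Its only other non-zero entries, at $q<q'$, are the following:
\begin{itemize}
\item $-C_a$, if one of $q,q'$ is an edge node of type $\{a\}$ and the other is one of its ends;
\item $+C_a$, if $q$ and $q'$ are edge nodes of type $\{a\}$ and $\{\max q,\min q'\}$ is an edge that is a syllable.
\end{itemize}

\begin{theorem}\label{local}
Every entry of $\BB^{-1}-\sum_{|K|\leq1}\bA^K$ is a linear combination of the elements $C_K$ with $K$ a pair.
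\end{theorem}

We start with the part of the equation $\BB\BB^{-1}=\one$ that can be written down by hand.

\begin{definition}\label{psi}
Let $q_0$ be a node that is not a bridge, let $q\geq q_0$ and put $u=w(q_0,q)$. For $|K|\leq1$ put $\Psi^K_q=(\BB\bA^K-\one_K)_{q_0q}$. For a pair $K$ put $\Psi^K_q=0$, except in the following three cases.
\begin{enumerate}
\item If $q$ is a vertex node and $\DR(u)=K$, then $\Psi^K_q=C_u$.
\item If $q>q_0$ leaves a polygon of type $K$, then $\Psi^K_q=-C_u$.
\item If $q>q_0$ has type $\{a\}$ and leaves no polygon, $\DR(ua)=\{c\}$ and $K=\{a,c\}$, then $\Psi^K_q=\sum_{\DR(z)=K}\mu(z,ua)C_z$.
\end{enumerate}
\end{definition}

Thus, for a pair $K$, the element $\Psi^K_q$ is a combination of the $C_z$ with $\DR(z)=K$, and its coefficients are \emph{integers}.

\begin{lemma}\label{rows}
We have $\sum_K\Psi^K_q=0$. Moreover:
\begin{itemize}
\item At a vertex node, and for $K\neq\emptyset$, the element $\Psi^K_q$ is $(-1)^{|K|}C_u$ if $K\subseteq\DR(u)$ and is zero otherwise.
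\item At a node of type $\{a\}$, we have $\Psi^K_q=0$ unless $a\in K$.
\item At a polygon, all the $\Psi^K_q$ vanish.
\end{itemize}
\end{lemma}

\begin{proof}
All the terms vanish if $q=q_0$ or if $q$ is a polygon. We exclude these cases.

Let $q$ be a vertex node. It is the maximum of a syllable $P$. Either $q_0\leq P$, in which case $\DR(u)$ is the type of $P$, or $q_0$ leaves $P$, in which case $u$ is one letter. In both cases the non-bridge nodes in $[q_0,q]$ with maximum $q$ are the faces $qW_K$ with $K\subseteq\DR(u)$. Each of them has entry $C_u$ in row $q_0$ of $\BB$. The assertions for $q$ follow.

If $q$ has type $\{a\}$ and leaves a polygon, then column $q$ of $\bA^{\{a\}}$ has only its diagonal entry. So $\Psi_q^{\{a\}}=C_u$, as required.

Suppose that $q$ has type $\{a\}$ and leaves no polygon. Then $\min q$ is a vertex node, with entry $C_{u_1}$ where $u_1=ua$. Expand $C_{u_1}C_a-C_u$ by (K1), and sort the terms $C_z$ by (K2).

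The terms with $\DR(u_1)\subseteq\DR(z)$ add up to the sum of the $\Psi^K_q$ over all pairs $K$. Any other term has $u_1=z\cdot d$ and $a\in\DR(z)$. Then $l(u_1)\geq2$, and $\DR(u_1)=\{d\}$ by Lemma \ref{height}. So the syllable ending at $\min q$ is an edge. Apply the vertex case to the lower end of this edge. It shows that such a term occurs exactly when an entry $+C_a$ off the diagonal of $\bA^{\{a\}}$ contributes to $\Psi_q^{\{a\}}$, and that this contribution is $C_z$. Hence $\sum_K\Psi^K_q=0$.
\end{proof}

\begin{remark}\label{columns}
If $q$ leaves $Q$, then $\BB_{q_0q}-\BB_{q_0Q}=\one_{q_0q}$. If $q$ is a vertex node, the alternating sum of the entries $\BB_{q_0q'}$, over the faces $q'$ with maximum $q$, is $\one_{q_0q}$. Both identities also hold when $q_0$ is a bridge, because the row of a bridge repeats that of the polygon it enters.

So in the first case the only off-diagonal entry in column $q$ of $\BB^{-1}$ is $-C_{I_Q}$, in row $Q$. In the second case the column is supported on the faces $q'$ with maximum $q$, and its entries are $\pm C_{I_{q'}}$. The mirror statements describe the rows of entering nodes and of vertex nodes.
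\end{remark}

\subsection{Theorem \ref{local} implies Theorem \ref{main}}\label{deduction}
Write $\BB^{-1}=\one-U$, so that $\BB=\sum_{k\geq0}U^k$. Cut each chain of nodes at the syllables it visits, and compare with (\ref{product}). We see that $\kappa_{ij}$ is the sum of the products of entries of $U$ along the chains from $P_i$ to $P_j$ that visit no other syllable.

Each intermediate node of such a chain is a vertex node, leaves a polygon or enters a polygon. By Remark \ref{columns}, a leaving node can only be the first intermediate node, and an entering node can only be the last. If a vertex node occurs, it equals $\max P_i=\min P_j$, and the product is a multiple of $C_{I_i}C_{I_j}$.

If no vertex node occurs, the chain has at most one step other than a step from $P_i$ to a node leaving it and a step to $P_j$ from a node entering it. By Theorem \ref{local}, the entry of that step is a combination of elements $C_K$. The product is therefore a combination of elements $C_{I_i}C_KC_{I_j}$. \qed

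\section{Proof of Theorem \ref{local}}

Suppose that the theorem fails, and choose a minimal interval $[q_0,q_1]$ such that it fails for the entry $(q_0,q_1)$. Then $q_0<q_1$, and by Remark \ref{columns} neither node is a bridge. From now on all nodes lie in $[q_0,q_1]$ and all matrices are restricted to this interval. We can write
$$\BB^{-1}=\sum_{K\text{ spherical}}\bA^K+\mathbf{E},$$
where the entries of $\bA^K$ are multiples of $C_K$, and $\mathbf E$ has a single non-zero entry $\varepsilon$, in position $(q_0,q_1)$. The element $\varepsilon$ is bar-invariant. Its expansion in the Kazhdan--Lusztig basis contains no $C_K$ with $K$ a pair.

The sum of the spaces $\HH C_K$ over all pairs $K$ is direct by (K3). Hence Lemma \ref{rows} and the equation $\BB\BB^{-1}=\one$ show that $\varepsilon=\sum_K\varepsilon^K$, with $\varepsilon^K\in\HH C_K$ and $\varepsilon^K=0$ for $|K|\leq1$, and that
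\begin{equation}\label{psieq}
\Psi^K_q=(\BB\bA^K-\one_K)_{q_0q}+\delta_{q,q_1}\varepsilon^K .
\end{equation}
Let $\Phi^K_q$ be the mirror image of $\Psi_q^K$, defined using column $q_1$ of $\BB$. Then $\sum_K\Phi^K_q=0$ and
\begin{equation}\label{phieq}
\Phi^K_q=(\bA^K\BB-\one_K)_{qq_1}+\delta_{q,q_0}\,{}^K\!\varepsilon,
\end{equation}
where ${}^K\!\varepsilon$ is the corresponding component of $\varepsilon$ in $C_K\HH$.

Choose a longest element $z$ such that $C_z$ occurs in $\varepsilon$. It has the form $x\cdot w_I$, where $I=\{s,t\}$ is a pair containing $I_{q_1}$ and $x\neq e$. The coefficient $\varepsilon(xw_I)$ is non-zero and invariant under $v\mapsto v^{-1}$. So we reach a contradiction if we prove that
\begin{equation}\label{goal}
\varepsilon(xw_I)\equiv0.
\end{equation}

\subsection{Levels}
Write $y\in W$ as $y_I\cdot z$, with $y_I\in W_I$ and $z$ shortest in $W_Iy$. We put $y^\sharp=z^{-1}w_I$ and call $\lambda(y)=l(y_I)$ the \emph{level} of $y$. The level counts the left inversions of $y$ that lie in $W_I$. So it is monotone for $\preceq$, and $\lambda(yd)\neq\lambda(y)$ exactly when $ydy^{-1}\in W_I$.

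Since $(y^\sharp)^{-1}$ is the longest element of $W_Iy$, we have for $d\in\mathcal S$:
\begin{equation}\label{sharp}
\begin{gathered}
\DR(y)\subseteq\DL(y^\sharp),\qquad d\in\DL(y^\sharp)\setminus\DR(y)\ \Rightarrow\ \lambda(yd)=\lambda(y)+1,\\
\lambda(yd)=\lambda(y)\ \Rightarrow\ (yd)^\sharp=dy^\sharp .
\end{gathered}
\end{equation}

For $F\in\HH$ put $F^\dagger(y)=(H_yF)(w_I)=(H_{w_I}H_yF)(e)$. If $F\in C_K\HH$, $K\subseteq\DR(y)$ and $u\in W_K$, then
\begin{equation}\label{depth}
F^\dagger(yu)=v^{l(u)}F^\dagger(y).
\end{equation}
Expand $H_{w_I}H_{y_I}$ by (\ref{hecke}). If the coefficients of $F$ lie in $\mathbb{Z}[v]$, we find
\begin{equation}\label{gain}
v^{\lambda(y)}F^\dagger(y)\equiv F(y^\sharp).
\end{equation}
At level one the exact formula is
\begin{equation}\label{gainone}
vF^\dagger(y)=(1-v^2)F(y^\sharp)+vF(z^{-1}y_Iw_I).
\end{equation}

\subsection{The cone $\Omega$}
By Lemma \ref{height}, at most one of $\DR(xs)$ and $\DR(xt)$ is a pair. If one of them is, we name the letters so that $\DR(xs)=\{r,s\}$. If moreover $\{r,t\}$ is a pair, we say that $x$ is \emph{special}.

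In the special case, let $c_0$ be the letter of $\{r,t\}$ that does not end $\rho$, and put
$$y_0=s\rho,\qquad y_*=y_0c_0,\qquad \tau=y_0c_0y_0^{-1}.$$
The elements $y_0$ and $y_*$ are rigid and have level $2$, so $\tau\notin W_I$. The right $\{r,t\}$-height of $xs$ is $1$ by Lemma \ref{height}. Hence $x\cdot y_*$ is reduced and $\DR(xy_*)=\{r,t\}$. Similarly the left $\{r,t\}$-height of $w_I$ is $1$, so that of $y_*^\sharp=\rho'w_I$ is $m(r,t)-1$.

\begin{definition}
Let $\Omega$ be the set of $y\in W$ such that $x\cdot y$ is reduced and, if $x$ is special, $y_*\not\preceq y$. It is closed under taking prefixes. A face is \emph{good} if it is contained in $\Omega$, and \emph{bad} otherwise. An \emph{exit} is a couple $(y,c)\in\Omega\times\mathcal S$ with $yc\notin\Omega$.
\end{definition}

\begin{lemma}\label{exits}
Let $(y,c)$ be an exit.
\begin{enumerate}
\item We have $\lambda(yc)=\lambda(y)\leq2$, and $\lambda(y)\leq1$ if and only if $c\in\DR(xy)$.
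\item Suppose $\lambda(y)=2$. Then $x$ is special, $ycy^{-1}=\tau$, $\DR(y)$ is a single letter $b$, and $K=\DR(xyc)$ equals $\{b,c\}$. The left $K$-height of $y^\sharp$ is at least $2$. If $y\neq y_0$, then $\DL((yc)^\sharp)=K$.
\item In the situation of (2), the polygon $\Pi=yW_K$ meets $\Omega$ in the chain going up from $\min\Pi$ to $y$. The element $\max\Pi$ has level $2$. So does $\min\Pi$, unless $y=y_0$, in which case $\min\Pi=s$.
\end{enumerate}
Every bad polygon containing an element of $\Omega$ of level at least $2$ arises as in (3).
\end{lemma}

\begin{proof}
Suppose first that $c\in\DR(xy)$. Then $ycy^{-1}$ is a right inversion of $x$, so it is not in $W_I$, and $\lambda(yc)=\lambda(y)$. Assume $\lambda(y)\geq2$ and apply Lemma \ref{wall}. The unique expression of $y$ starts with two letters of $I$, while $K_1\neq I$ because $K_1$ meets $\DR(x)$. This forces $u_1=s$, $K_1=\{r,s\}$ and $K_2=\{r,t\}$. Then $u_1u_2=y_*$, contradicting $y\in\Omega$. Thus $\lambda(y)\leq1$.

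Suppose now that $c\notin\DR(xy)$. Then $x$ is special and $yc=y_*\cdot z$, with $c\notin\DR(z)$ because $y\in\Omega$.

If $z=e$, then $(y,c)=(y_0,c_0)$, and (2) follows from the properties of $y_*$ noted above. For (3), observe that $sr\notin\Omega$. The edge from $y_*$ to $\max\Pi$ crosses a right inversion of $x$, so it does not change the level.

If $z\neq e$, apply Lemma \ref{wall} to the product $y_*\cdot z$, obtaining $z=u_1\cdots u_k$ with $c_0\in K_1$. We have $K_1\neq\{r,t\}$, because $xy_*\cdot z$ is reduced. Hence $y_*$ has right $K_1$-height $1$ and $l(u_1)=m(K_1)-1$. It follows that $zcz^{-1}=c_0$, so $ycy^{-1}=\tau$ and $y=s\rho\,u_1\cdots u_k$. This expression is reduced and admits no braid move. So $y$ is rigid of level $2$, and $\lambda(yc)=2$ because $\tau\notin W_I$.

Here $K=K_k=\DR(yc)$, and (\ref{sharp}) gives the rest of (2). We have $\max\Pi=yc$ and $\min\Pi=y_0u_1\cdots u_{k-1}$. The other neighbour of $\min\Pi$ in $\Pi$ is $y_*u_1\cdots u_{k-1}\notin\Omega$. This proves (3).

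Finally let $\Pi'$ be a bad polygon of type $J$ as in the last assertion. Going up inside $\Pi'$ we meet an exit $(y,c)$ of level $2$, with $c\in J$. If $J=K$ we are done. Otherwise $y=\min\Pi'$, and $xy=\min x\Pi'$ by Lemma \ref{height}. So $x\cdot\max\Pi'$ is reduced. Consider the edge of $\Pi'$ opposite to $\{y,yc\}$. It goes up from $y'=\tau\max\Pi'$ to $\max\Pi'\succeq y_*$. Since $\tau y'>y'$, we have $y_*\not\preceq y'$. This edge is therefore an exit of level $2$, and its polygon in (3) is $\Pi'$.
\end{proof}

\begin{corollary}\label{good}
\begin{enumerate}
\item Every face containing an element of $\Omega$ of level at least $3$ is good. This applies to $w_I$.
\item An element $y\neq e$ of $\Omega$ lies on at most one bad edge.
\item Let $y\in\Omega$ have level $1$. If $J\subseteq\DL(y^\sharp)$, then $yW_J$ is good. The same holds if $J$ is a pair that meets $\DL(y^\sharp)$ and is disjoint from $\DR(xy)$.
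\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate. For (2), the letter $c$ of an exit is determined by $c\in\DR(xy)\setminus\DR(y)$ or by $ycy^{-1}=\tau$, according to the level.

In (3) we may assume $J\not\subseteq\DR(y)$. By (\ref{sharp}), some $d\in J$ satisfies $\lambda(yd)=2$, and $yd\in\Omega$ by Lemma \ref{exits}(1). By the rest of that lemma, the face can only be bad if $y=s$ and $J=\{r,t\}$. This case is excluded, since $r\notin I=\DL(s^\sharp)$ and $r\in\DR(xs)$.
\end{proof}

\subsection{A Green identity}
In every sum over nodes $q$ we write $u=w(q_0,q)$ and $u'=w(q,q_1)$, and we call $(u,u')$ the \emph{words} of $q$. Put $\hat w=w(q_0,q_1)$. For $y\in\Omega$ and $K$ spherical define
$$j_K(y)=\sum_q\pi_q^{-1}\Big(\Psi^K_q(xy)\,C_{u'}^\dagger(y)-h_{xy,u}\,(\Phi^K_q)^\dagger(y)\Big).$$
These functions have finite support, and $\sum_Kj_K(y)=0$. The \emph{flux} $\Sigma$ is the sum of the $j_K(y)$ over all $y\in\Omega$ and all $K$ such that $yW_K$ is bad.

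\begin{proposition}\label{green}
We have $\varepsilon(xw_I)+h_{xw_I,\hat w}+\Sigma=0$.
\end{proposition}

\begin{proof}
Let $\Pi$ be a good face of type $K$, with maximum $y_1$. Then $xy_1=\max x\Pi$. For $F,G\in\HH$ we have
$$\sum_{y\in\Pi}(FC_K)(xy)\,G^\dagger(y)=\sum_{y\in\Pi}F(xy)\,(C_KG)^\dagger(y),$$
because both sides equal
$$v^{-l(w_K)}\Big(\sum_{g\in W_K}v^{l(g)}F(xy_1g)\Big)\Big(\sum_{g\in W_K}v^{l(g)}G^\dagger(y_1g)\Big).$$
Insert (\ref{psieq}) and (\ref{phieq}) in $\sum_{y\in\Pi}j_K(y)$. By this identity, the two terms containing any given entry of $\bA^K$ cancel.

The remaining terms with $q=q_0$ vanish unless $I_{q_0}\subseteq K$, and they contain the factor $C_{I_{q_0}}(xy)$. This factor is zero, because $x\Pi$ is a $W_K$-coset that does not contain $e$.

Put $J=I_{q_1}\subseteq I$. The remaining terms with $q=q_1$ add up to
$$\pi_J^{-1}\sum_{y\in\Pi}F(xy)\,C_J^\dagger(y),\qquad\text{where }F=\varepsilon^K+\delta_{K,J}C_{\hat w}\in\HH C_J.$$
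We have $F=0$ unless $J\subseteq K$. The function $C_J^\dagger$ is supported on $w_IW_J$, and $C_J^\dagger(w_Ig)=v^{l(g)-l(w_J)}$ for $g\in W_J$. By (K3), the sum is $F(xw_I)$ if $w_I\in\Pi$ and zero otherwise.

All faces containing $w_I$ are good. So the good faces contribute $\varepsilon(xw_I)+h_{xw_I,\hat w}$ to the vanishing sum $\sum_{y\in\Omega}\sum_Kj_K(y)$.
\end{proof}

The entries of the matrices $\bA^K$ are unknown and may have poles of high order at $v=0$. None of them appears in $\Sigma$. Together with Proposition \ref{green}, the following result gives (\ref{goal}) and so finishes the proof of Theorem \ref{local}.

\begin{proposition}\label{flux}
We have $\Sigma\equiv-\delta_{xw_I,\hat w}$.
\end{proposition}

\subsection{Proof of Proposition \ref{flux}}
For $J$ spherical, let $\beta_y(J)$ be the sum of $(-1)^{|K|}$ over the $K\subseteq J$ such that $yW_K$ is bad. For $y\neq e$, Corollary \ref{good}(2) shows that there are only two cases in which $\beta_y(J)\neq0$:
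\begin{itemize}
\item $J=\{c\}$ and $(y,c)$ is an exit, with value $-1$;
\item $yW_J$ is a bad polygon whose two edges at $y$ are good, with value $1$.
\end{itemize}

We claim that $\Sigma=\sum_{y\in\Omega}(V(y)+E(y))$, where
\begin{align*}
V(y)&=\sum_{q\text{ vertex node}}\big(\beta_y(\DR(u))-\beta_y(\DL(u'))\big)\,h_{xy,u}\,C_{u'}^\dagger(y),\\
E(y)&=v\sum_{a\in\DR(y)}\ \sum_{\substack{K\ni a\text{ pair}\\ yW_K\text{ bad}}}\ \sum_{I_q=\{a\}}\Big(\Psi^K_q(xy)\,C_{u'}^\dagger(y)-h_{xy,u}\,(\Phi^K_q)^\dagger(y)\Big).
\end{align*}
For vertex nodes and polygons this is Lemma \ref{rows}. Consider a node of type $\{a\}$. If the edge $\{y,ya\}$ is bad, so are all faces containing it, and their terms add up to zero. If the edge is good, then by (K3) and (\ref{depth}) its lower end contributes $v^2$ times as much as its upper end. This accounts for the factor $v=(1+v^2)/\pi_q$.

We will use three properties of nodes.
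\begin{itemize}
\item[(N1)] At a vertex node, $\hat w=u\cdot u'$, so $\DR(u)\cap\DL(u')=\emptyset$. If $K$ is a pair and the right $K$-height of $u$ and the left $K$-height of $u'$ are both positive, then their sum is less than $m(K)$. Otherwise the node would be a side vertex of a polygon of $[w]$.
\item[(N2)] If $q>q_0$ leaves a polygon of type $K$, then $u'$ has left $K$-height $1$. For an edge node of type $\{a\}$, this holds because $\DR(u)=K$ and $u\cdot(au')$ is reduced. For a bridge it follows from Lemma \ref{height}, since $\DL(u')$ is a pair different from $K$.
\item[(N3)] Let $a\in\DR(y)$ and let $K=\{a,c\}$ be a pair. For $z$ with $\DR(z)=K$, let $\nu(z)$ be the sum of $\mu(z,u)$ over the vertex nodes with $\DR(u)=\{c\}$ and $u'=y^\sharp$. Then $\nu(z)\equiv\sum_q\Psi^K_q(z)$, where $q$ runs over the nodes of type $\{a\}$ that leave no polygon and have $u'=y^\sharp$. Indeed $a\in\DL(y^\sharp)$, so $q\mapsto\min q$ matches the terms of the two sums, by Definition \ref{psi}(3).
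\end{itemize}
By Corollary \ref{good}(1), only levels $0$, $1$ and $2$ contribute. We use (\ref{gain}) throughout.

\medskip\noindent\textbf{Level 0.} Here $E(y)\equiv0$. A term of $V(y)$ survives modulo $v$ only if $(u,u')=(xy,y^\sharp)$. By (N1) and (\ref{sharp}) this forces $y=e$. We have $\beta_e(\DR(x))=-1$ and $\beta_e(I)=0$. So level $0$ contributes $-n_0$, where $n_0$ is the number of vertex nodes with words $(x,w_I)$.

\medskip\noindent\textbf{Level 1.} We first compute $V(y)$. The equalities $u=xy$ and $u'=y^\sharp$ cannot both hold, and a term can survive only if one of them does.

Suppose $u'=y^\sharp$. Then $\beta_y(\DL(u'))=0$ by Corollary \ref{good}(3), and the term is congruent to $\beta_y(\DR(u))\,\mu(xy,u)$. We apply (K2).
\begin{itemize}
\item If $u=xy\cdot d$, then the edge $\{y,yd\}$ is good. A second descent of $u$, if there is one, lies in $\DR(xy)$, and by (N1) it does not lie in $\DR(y)$. So it gives a bad edge. In both cases $\beta_y(\DR(u))=0$.
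\item If $\DR(u)\subseteq\DR(xy)$, then by (N1) we have $\DR(u)=\{c\}$, where $(y,c)$ is an exit.
\end{itemize}

Suppose $u=xy$. Then $\beta_y(\DR(u))=0$. By (\ref{gainone}), the term can survive only if $\mu(y^\sharp,u')\neq0$ or $u'=z^{-1}y_Iw_I$. In the second case (N1) forces $z=e$. Using (K2), we conclude that either $\DL(u')\subseteq\DL(y^\sharp)$, or $u'=d\cdot y^\sharp$ with $d\notin\DR(xy)$ and $\DL(u')\subseteq\{d\}\cup\DL(y^\sharp)$. In all these cases the face $yW_{\DL(u')}$ is good, by (N1), Lemma \ref{exits}(1) and Corollary \ref{good}(3). So the term is zero.

Thus $V(y)\equiv-\nu(xy)$ if there is an exit $(y,c)$, and $V(y)\equiv0$ otherwise.

We turn to $E(y)$. A term containing $\Phi^K_q$ can survive only if $K=\DL(y^\sharp)$, but then $yW_K$ is good. A term containing $\Psi^K_q$ can survive only if $u'=y^\sharp$ and $K=\DR(xy)=\{a,c\}$, where $(y,c)$ is an exit. By (N3), the nodes that leave no polygon contribute $\nu(xy)$. This cancels $V(y)$.

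A node that leaves a polygon contributes $-1$ if its words are $(xy,y^\sharp)$, and contributes nothing otherwise. Suppose $l(y)\geq2$. By Lemma \ref{wall}, $y$ is rigid and ends in $ca$. By (\ref{sharp}), $y^\sharp$ then has left $K$-height at least $2$, which (N2) forbids. So only $y=s$ remains.

Level $1$ therefore contributes $-n_1-n_2$. Here $n_1$ and $n_2$ count, respectively, the edge nodes and the bridges of type $\{s\}$ that leave a polygon and have words $(xs,w_I)$.

\medskip\noindent\textbf{Level 2.} First let $yW_J$ be a bad polygon whose two edges at $y$ are good. By Lemma \ref{exits}, $y$ is an interior point of the chain described there. So $y$ has a descent in $J$, and both $y$ and $xy$ lie at least two steps below the maxima of their $W_J$-cosets.

If $\DR(u)=J$, then $h_{xy,u}\in v^2\mathbb{Z}[v]$, so the corresponding term of $V(y)$ can survive only if $u'=y^\sharp$. If $\DL(u')=J$, then $C_{u'}^\dagger(y)\in\mathbb{Z}[v]$ by (\ref{depth}), so the term can survive only if $u=xy$. Both possibilities contradict (N1).

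The same estimates apply to $E(y)$. They show that a bad polygon can contribute only when $y$ is the upper end of its chain.

It remains to consider an exit $(y,c)$ of level $2$, with $K=\{b,c\}$ as in Lemma \ref{exits}. The right $K$-height of $xy$ is $m(K)-1$. There are four kinds of terms.
\begin{enumerate}
\item The terms of $V(y)$ with $\DR(u)=\{c\}$. Here $h_{xy,u}=vh_{xyc,u}$ and $u\neq xyc$. They add up to $-\nu(xyc)$ modulo $v$.

\item The terms of $E(y)$ containing $\Psi^K_q$. Each is congruent to $\Psi^K_q(xyc)\,\delta_{u',y^\sharp}$. Nodes leaving a polygon of type $K$ are excluded by (N2) and Lemma \ref{exits}(2). By (N3) the others give $\nu(xyc)$, which cancels (1).

\item The terms of $E(y)$ containing $\Phi^K_q$. Such a term can survive only if $u=xy$ and $\Phi^K_q\neq0$. If $q$ enters a polygon, this contradicts the mirror image of (N2). Otherwise $\max q$ is a vertex node whose first word is $xy$ and whose second word has $c$ as a left descent. This contradicts (N1).

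\item The terms of $V(y)$ with $\DL(u')=\{c\}$. They equal $vh_{xy,u}C_{u'}^\dagger(yc)$, and $u\neq xy$ by (N1). So each is congruent to $\mu(xy,u)\,\delta_{u',(yc)^\sharp}$. If this is non-zero, then Lemma \ref{exits}(2) gives $y=y_0$ and $u'=\rho'w_I$. The left $K$-height of $u'$ is then $m(K)-1$, so $u$ has no descent in $K$ by (N1). Since $\DR(xy_0)=\{b\}$, property (K2) gives $u=xs\rho\cdot d$ with $d\notin\{r,t\}$. In this case $\mu(xy,u)=1$.
\end{enumerate}

Level $2$ therefore contributes nothing unless $x$ is special. If $x$ is special, it contributes the number of vertex nodes whose words have the form $(xs\rho\cdot d,\ \rho'w_I)$ with $d\notin\{r,t\}$. By the definition of bridges, these correspond bijectively to the bridges with words $(xs,w_I)$. So in all cases level $2$ contributes $n_2$.

\medskip\noindent\textbf{Conclusion.} We have shown that $\Sigma\equiv-n_0-n_1$. If $\hat w\neq xw_I$, then $n_0=n_1=0$.

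If $\hat w=xw_I$, then $P=(\min q_0)xW_I$ is a polygon of $[w]$. Exactly one of two things happens: $\min P$ is a vertex node, or $P$ shares an edge with the preceding polygon. Since $x\neq e$, the vertex node or the shared edge comes strictly after $q_0$. It is the only node counted by $n_0+n_1$, so $n_0+n_1=1$.

This proves Proposition \ref{flux}, and with it Theorems \ref{local} and \ref{main}. \qed

\section{Computing Kazhdan--Lusztig polynomials}

\begin{theorem}\label{poly}
Fix an extra-large Coxeter system. There is a deterministic algorithm that, given words for $y$ and $w$, computes $h_{y,w}$ in time polynomial in the length of the input. The same is true of the graded rank of $\mathrm{Hom}(B_y,B_w)$.
\end{theorem}

All constants in this section may depend on $W$.

\subsection{Weighted automata}
The element $C_w$ may have exponentially many terms, so we store it in compressed form. A \emph{weighted automaton} of size $N$ consists of a row vector $\alpha$, matrices $(M_s)_{s\in\mathcal S}$ and a column vector $\omega$, all of size $N$ over $\mathbb{Q}(v)$. It computes the function $f(s_1\cdots s_k)=\alpha M_{s_1}\cdots M_{s_k}\omega$ on words.

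We recall the theorems of Fliess and Sch\"utzenberger \cite[Chapter 2]{BR}. The least size of an automaton computing $f$ is the rank of the Hankel matrix $(f(py))_{p,y}$. Gaussian elimination turns any automaton for $f$ into one of least size, whose entries are quotients of minors of the Hankel matrix of that size.

By Moussong's criterion \cite{Mo}, $W$ is Gromov hyperbolic, since it has no affine parabolic subgroup of rank at least $3$ and no commuting generators. Hence its shortlex normal forms give an automatic structure \cite{Ep}.

We regard $F\in\HH$ as the function that sends the normal form of $y$ to $F(y)$ and all other words to zero. The multiplier automata recognize the couples $(y,ys)$ and detect which of the two is longer. So by (\ref{hecke}), an automaton for $F$ yields one for $FH_s$ whose size is larger by a bounded factor.

\begin{proposition}\label{rank}
The rank of the Hankel matrix of $C_w$ is bounded by a polynomial in $l(w)$.
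\end{proposition}

\begin{proof}
Let $w$ have $n\geq2$ syllables. By Theorem \ref{main}, formula (\ref{product}) writes $C_w$ as a sum of products along the paths of an acyclic graph $\Gamma$ with $O(n^2)$ vertices. Each arrow is labelled by a scalar or by a generator $H_s$, and each path carries at most $3Mn$ generators.

Expand these products from the left using (\ref{hecke}). Each coefficient of $C_w$ becomes a weighted sum of walks in the Cayley graph, of length at most $3Mn$. The weight of a step with label $H_s$ from a point $g$ depends on $g$ only through the condition $gs<g$.

Write $(\,\cdot\,|\,\cdot\,)$ for the Gromov product at $e$, and choose $\delta$ such that
$$(g|g'')\geq\min\{(g|g'),(g'|g'')\}-\delta\quad\text{for all }g,g',g''\in W.$$
A geodesic stays within distance $O(\log L)$ of any path of length $L\geq2$ with the same ends \cite[III.H.1.6]{BH}. So there is a ball $Z$ around $e$, of radius $O(\log n)$, with the following property: the ends of any path of length at most $3Mn$ that avoids $Z$ have Gromov product greater than $\delta$.

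Let $p\cdot y$ be reduced, so that $(p^{-1}|y)=0$. Every walk from $e$ to $py$ meets $pZ$. Cutting it at its last visit, we obtain
$$C_w(py)=\sum_{\gamma\in\Gamma,\ z\in Z}X(p,\gamma,z)\,Y(p,\gamma,z,y),$$
where $Y$ is the total weight of the final pieces.

Let $pg$ be a later point of a final piece. Then $(g|y)>\delta$. Whether $pgs<pg$ is determined by $g$, $s$, and by whether $\sigma=gsg^{-1}$ is a right inversion of $p$. Suppose that it is. Then $\sigma$ moves by distance one some point $p_0$ of a geodesic from $e$ to $p^{-1}$, and it moves $g$ by distance one.

Since $(p_0|y)=0$, we have $(p_0|g)\leq\delta$. So a geodesic from $p_0$ to $g$ passes within bounded distance of $e$. This geodesic and its image under $\sigma$ have adjacent ends, and therefore stay uniformly close. It follows that $l(\sigma)$ is at most a constant $D$.

Thus $Y$ depends on $p$ only through the set of right inversions of $p$ of length at most $D$. Group the non-zero rows of the Hankel matrix according to this set and to the state reached in the automaton recognizing normal forms. There are boundedly many groups. Each has rank at most $|\Gamma|\,|Z|$, which is polynomial in $n$.
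\end{proof}

\subsection{Proof of Theorem \ref{poly}}
The proof of Lemma \ref{hull} finds the syllables of $w$ in polynomial time. By induction on $j-i$ we compute $\kappa_{ij}$ and an automaton of least size for $C_{w[i,j]}$. The element $F_{ij}$ of Corollary \ref{rule} is
$$F_{ij}=\sum_{i<k<j}\pi_k^{-1}C_{w[i,k]}\,\kappa_{kj}.$$
Each $\kappa_{kj}$ is supported on short elements. So we obtain an automaton for $F_{ij}$ that is $O(n)$ times larger than those already stored. We evaluate it at the short elements, find $\kappa_{ij}$ by the truncation rule, and minimize the automaton for $F_{ij}+\kappa_{ij}$.

By Proposition \ref{rank}, the stored automata have polynomial size. Their entries are quotients of determinants, of polynomial size, whose entries are Kazhdan--Lusztig polynomials. These polynomials have degree at most $l(w)$. Their coefficients are at most $2^{l(w)}$, because $B_{w[i,j]}$ is a summand of a Bott--Samelson bimodule. Inverting (\ref{product}) writes $\kappa_{ij}$ as an alternating sum of at most $2^n$ normalized products of basis elements, so it has polynomial bit size as well.

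Each of the $O(n^2)$ steps is therefore linear algebra on data of polynomial size. The last automaton gives every $h_{y,w}$. The tensor product of the automata for $C_y$ and $C_w$, summed over all words of length at most $l(w)$ by taking matrix powers, gives $\sum_zh_{z,y}h_{z,w}$. \qed

\subsection{Some examples}
\begin{enumerate}
\item Let $w=s_1\cdots s_n$ be rigid. Its syllables are its letters, and $\kappa_{i,i+1}=C_{s_i}C_{s_{i+1}}$. We have $\kappa_{i,i+2}=-C_{s_i}$ if $s_i=s_{i+2}$, and $\kappa_{i,i+2}=0$ otherwise. By Section \ref{deduction}, every other $\kappa_{ij}$ is a combination of the $C_K$ with $K$ a pair containing $s_i$ and $s_j$. A universal Coxeter group has no pairs, and we recover Dyer's formula \cite{Dy}.

\item Let $I$ be a pair and let $x\neq e$ lie in $W_{\mathcal S\setminus I}$. For $y\neq e$ in this subgroup, the products $gyg'$ with $g,g'\in W_I$ are reduced and distinct. Hence
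$$C_{w_Ixw_I}=C_IC_xC_I-\gamma\,C_I,$$
where $\gamma$ is the symmetric Laurent polynomial with $\gamma\equiv\pi_Ih_{e,x}$. So the first $m(I)$ coefficients of an arbitrary polynomial $h_{e,x}$ can enter a single correction term. This explains why the scalars in Theorem \ref{main} are given by a rule and not by a table.

\item In the previous example take $I=\{s,r\}$ with $m(s,r)=4$, and $x=ab$ with $a\neq b$ outside $I$. This is the element for which \cite{Li} observes that $D_w\neq B_w$. We find
$$C_{srsr\,ab\,srsr}=C_{srsr}C_aC_bC_{srsr}-(v+v^{-1})^2C_{srsr}.$$
\end{enumerate}

\end{document}
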